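\documentclass[prd,aps,11pt,nofootinbib,tightenlines,notitlepage,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\d{\mathrm{d}}
\def\Tr{\mathrm{Tr}}
\def\STr{\mathrm{STr}}
\def\kk{\mathrm{KK}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Gauge-Invariant Decay Amplitudes of Spin-1 Glueballs\\ in the Witten-Sakai-Sugimoto Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete leading-order couplings of the vector and the pseudovector glueball to mesons in the Witten-Sakai-Sugimoto model. Their decays have so far been attributed to Kalb-Ramond and Ramond-Ramond terms in the Chern-Simons action of the D8 branes. We show that these terms add up to a shift of the U(1) flavor gauge field. For the pseudovector glueball the shift is zero, and all its two-meson amplitudes in the probe-brane action vanish. It decays instead through the quartic Dirac-Born-Infeld term, mainly into $\pi\pi\omega$, $\pi KK^*$, and $\pi\eta\rho$. At the model mass this gives a mesonic width of about 80--270 MeV, in place of the 1.5--2.2 GeV found previously. For the vector glueball, mixing with the whole tower of singlet vector mesons contributes at leading order. We sum it into a single vertex and obtain $\Gamma/M=19.3\,N_f^2/(\lambda N_c^2)$ in the chiral limit. This state remains very broad, but its dominant channels are $\rho\pi$ and $K^*K$ rather than $a_1\rho$ and $K_1K^*$.
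\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Summary}

Quenched lattice QCD places the $J^{PC}=1^{+-}$ and $1^{--}$ glueballs near 3.0 and 3.8 GeV \cite{Chen:2005mg}, but it has not determined how they decay. Chiral Lagrangians \cite{Giacosa:2016hrm} and Fierz rearrangements \cite{Tan:2026a,Tan:2026b} give ratios of partial widths. Absolute widths can be computed in the Witten-Sakai-Sugimoto (WSS) model \cite{Witten:1998zw,Sakai:2004cn,Sakai:2005yt}, where glueballs are supergravity modes \cite{Brower:2000rp} whose couplings to mesons follow from the action of the flavor branes \cite{Hashimoto:2007ze,Brunner:2015oqa}.

For spin 1 this was first done by Br\"unner, Leutgeb, and Rebhan \cite{Brunner:2018wbv}. They obtained a very broad pseudovector glueball $G_{PV}$ from the Kalb-Ramond term in the Chern-Simons (CS) action. Hechenberger, Leutgeb, and Rebhan \cite{HLR} pointed out a second CS term, which involves the dual of the Ramond-Ramond (RR) three-form, and they included the vector glueball $G_V$. They found $\Gamma/M=0.64\dots0.94$ for $G_{PV}$, with $\rho\pi$ as the main channel, and $\Gamma/M=0.45\dots0.60$ for $G_V$, with $a_1\rho$ and $K_1K^*$ as the main channels. They also found that $G_V$ mixes weakly with the singlet vector mesons, and left this mixing out of the decay rates. To our knowledge these are the most recent WSS results for the two states.

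In this work we show that gauge invariance ties the two CS terms and the mixing together, and that this changes both predictions. The RR field equation makes the sum of the CS terms an exact form, which can be absorbed into the U(1) gauge field on the branes. To first order, a spin-1 glueball then appears only in the Dirac-Born-Infeld (DBI) action.

For $G_{PV}$ the two CS terms cancel: the factor $1-1/3!$ in Ref.~\cite{HLR} has to be replaced by $1-1$. The entire width of order $\lambda^{-1}N_c^{-2}$ disappears, and the first mesonic decays allowed by the brane action are three-body decays of order $\lambda^{-4}N_c^{-3}$. We compute them and find $\Gamma/M\approx0.035\dots0.11$.

For $G_V$ the mixing contributes at the same order as the direct couplings, and only their sum is gauge independent. We reduce this sum to one vertex, evaluate all open two-meson channels, and so obtain the full leading-order mesonic width. The ratio $\Gamma(a_1\rho)/\Gamma(\rho\pi)$ drops from 24 to 0.5.

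We use the same action and parameters as Ref.~\cite{HLR}. Within that action the vertices and the selection rule are derived analytically. The numbers come from series and short quadrature sums, which also reproduce the overlap integrals of Refs.~\cite{Brunner:2018wbv,HLR} and thereby locate the differences.

Section~\ref{sec:model} introduces the model and reduces the brane action. Section~\ref{sec:V} treats the vector glueball and Sec.~\ref{sec:PV} the pseudovector glueball. In Sec.~\ref{sec:concl} we conclude and list the effects that are not included. The Appendix gives the mode functions.

\section{The Witten-Sakai-Sugimoto model and its form fields}
\label{sec:model}

\subsection{Background and flavor branes}

With $h=(U/R)^{3/2}$ and $f=1-U_\kk^3/U^3$, the D4 background is
\be
\begin{split}
&\d s^2=h\,(\eta_{\mu\nu}\d x^\mu\d x^\nu+f\d\tau^2)+\frac{\d U^2}{hf}+\ell^2\d\Omega_4^2,\qquad \ell^4=R^3U,\\
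&e^{2\phi}=g_s^2h,\qquad F_4=q\,\epsilon_4,\qquad q=3R^3/g_s .
\end{split}
\ee
Here $\epsilon_4$ is the volume form of the unit $S^4$, which has volume $V_4=8\pi^2/3$, and $\eta_{\mu\nu}$ is mostly plus. The coordinate $\tau$ has period $2\pi/M_\kk$, with $M_\kk=\frac32U_\kk^{1/2}R^{-3/2}$. Furthermore $R^3=\pi g_sN_cl_s^3$ and $\lambda=2\pi g_sl_sM_\kk N_c$. We set $M_\kk=1$ unless units are shown, and write $M_6$ for the contractible space spanned by $x^\mu,\tau,U$.

The action of the form fields is
\be\label{bulk}
S=-\frac1{4\kappa_{10}^2}\int\left(e^{-2\phi}H_3\wedge\star H_3+F_4\wedge\star F_4+B_2\wedge F_4\wedge F_4\right),
\ee
with $H_3=\d B_2$ and $2\kappa_{10}^2=(2\pi)^7l_s^8$. The $N_f$ probe D8 branes have
\begin{align}
S_{\rm DBI}&=-T_8\int\d^9x\,e^{-\phi}\,\STr\sqrt{-\det(g+2\pi\alpha'F+B_2)},\label{DBI}\\
S_{\rm CS}&=T_8\int\sum_pC_p\wedge\Tr\,e^{2\pi\alpha'F+B_2}\wedge\sqrt{\hat{\mathcal A}},\label{CS}
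\end{align}
where $T_8=(2\pi)^{-8}l_s^{-9}$ and $\STr$ is the symmetrized trace. Along the branes we use the coordinate $z\in\mathbb R$, with $K=1+z^2=U^3/U_\kk^3$. A prime on a function denotes $\partial_z$.

Without glueballs, the SO(5)-invariant gauge fields are governed at leading order by \cite{Sakai:2004cn,Sakai:2005yt}
\be\label{YMCS}
S=-\kappa\int\d^4x\,\d z\,\Tr\left[\tfrac12K^{-1/3}F_{\mu\nu}^2+KF_{\mu z}^2\right]+\frac{N_c}{24\pi^2}\int\omega_5(A),\qquad\kappa=\frac{\lambda N_c}{216\pi^3},
\ee
with $\d\omega_5=\Tr F^3$. The mesons are introduced by
\be\label{modes}
A_\mu=\frac1{\sqrt\kappa}\sum_n\left(\psi_{2n-1}v^n_\mu+\psi_{2n}a^n_\mu\right),\qquad A_z=\frac{\Pi}{\sqrt{\pi\kappa}\,K},
\ee
where $\Tr\,T^aT^b=\delta^{ab}/2$ and
\be
-K^{1/3}(K\psi_n')'=m_n^2\psi_n,\qquad\langle\psi_m,\psi_n\rangle\equiv\int\d z\,K^{-1/3}\psi_m\psi_n=\delta_{mn}.
\ee
The vector modes are even in $z$, with $m_n^2=0.669,\,2.874,\,6.591,\,11.80,\dots$, and the axial modes are odd, with $m_n^2=1.569,\,4.546,\,9.008,\dots$ \cite{BallonBayona:2009ar}. An on-shell photon is the $z$-independent field $A_\mu=\mathcal V_\mu=eQA_\mu^{\rm em}$. The transverse scalar of the branes is odd under a reflection symmetry and has $m^2\approx3.3$ \cite{Sakai:2004cn}. It could only be produced in pairs, which are too heavy for either glueball.

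For numerical widths we follow Ref.~\cite{HLR}. We take $N_c=N_f=3$, $M_\kk=949$ MeV, and $\lambda=16.63\dots12.55$, and combine the chiral couplings with physical meson masses.\footnote{In MeV: $\pi$ 138, $K$ 496, $\eta$ 548, $\eta'$ 958, $\rho$ 775, $\omega$ 783, $K^*$ 894, $\phi$ 1019, $a_1$ 1230, $K_1$ 1253 and 1403, $f_1$ 1282, $f_1'$ 1426.} The $\omega$ and $\phi$ are ideally mixed, and $\eta=\cos\varphi\,|\bar nn\rangle-\sin\varphi\,|\bar ss\rangle$ with $\varphi=40.7^\circ\dots30.7^\circ$, which corresponds to $\theta_P=-14^\circ\dots-24^\circ$. The analogous angle for $f_1$ is $20.4^\circ$, and the $K_{1A}$ amplitude in $K_1(1400)$ is $\cos33^\circ$.

\subsection{The gauge-invariant two-form}

The spin-1 glueballs are fluctuations $B_2$ and $f_4=F_4-q\epsilon_4$ with all legs on $M_6$ \cite{Brower:2000rp}. At first order they do not source the metric, the dilaton, or $C_1$. Varying (\ref{bulk}) gives
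\be\label{eom}
\d\left(\star f_4+qB_2\wedge\epsilon_4\right)=0,\qquad\d\left(e^{-2\phi}\star H_3\right)=qf_4\wedge\epsilon_4 .
\ee
We define a two-form $\B$ on $M_6$ by
\be\label{Bdef}
\star f_4=-q\,\B\wedge\epsilon_4 .
\ee
It is gauge invariant, because $f_4$ is. The first equation in (\ref{eom}) says that $B_2-\B$ is closed, so that
\be\label{Lambda}
B_2=\B+2\pi\alpha'\,\d\Lambda
\ee
for a one-form $\Lambda$. The second equation becomes $\d(e^{-2\phi}\ell^4\star_6\d\B)=q^2\ell^{-4}\star_6\B$. This is the usual rewriting of a topologically massive system as a massive two-form, with action
\be\label{SB}
S_\B=-\frac{V_4}{4\kappa_{10}^2}\int\d^6x\sqrt{-g_6}\left(e^{-2\phi}\ell^4|\d\B|^2+q^2\ell^{-4}|\B|^2\right).
\ee
Hodge duality preserves the stress tensor, so (\ref{SB}) and (\ref{bulk}) assign the same energy to a solution and normalize the modes in the same way. We shall work with $b=\B/(2\pi\alpha')$, for which the prefactors combine into
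\be\label{pref}
(2\pi\alpha')^2\,\frac{2\pi V_4R^3}{2\kappa_{10}^2g_s^2}=\frac{N_c^2}{3\lambda}.
\ee

\subsection{Reduction of the brane action}

Since $F_4$ carries flux, (\ref{CS}) is defined through its exterior derivative \cite{Green:1996dd,Sakai:2004cn}. This contains the bulk forms only in the closed combination
\be
\mathcal P=\d\Big(e^{B_2}\wedge\sum_pC_p\Big)=e^{B_2}\wedge\sum_pF_{p+1},
\ee
known as the Page form \cite{Marolf:2000cb}. Here $F_6=\star F_4$, the sign being fixed by the requirement that $\d\mathcal P=0$ agree with (\ref{eom}). Only terms containing $\epsilon_4$ survive the integration over $S^4$. To first order in the glueball field they are
\be\label{Page}
\mathcal P\supset q\epsilon_4+\left(\star f_4+qB_2\wedge\epsilon_4\right)=q\epsilon_4\wedge\left(1+2\pi\alpha'\,\d\Lambda\right),
\ee
where we used (\ref{Bdef}) and (\ref{Lambda}). The two terms in the first bracket are the two CS couplings of Ref.~\cite{HLR}.

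Multiplying (\ref{Page}) by $\Tr\,e^{2\pi\alpha'F}$ shows that their only effect is the replacement $F\to F+\d\Lambda$. The DBI action depends on $F+B_2/(2\pi\alpha')=F+\d\Lambda+b$. Hence, to first order in the glueball field and to all orders in the flavor gauge field,
\be\label{master}
S_{\rm D8}=S_{\rm DBI}[\bar F+b]+S^{(0)}_{\rm CS}[\bar A],\qquad\bar A=A+\Lambda\,\mathbf 1,
\ee
where $S_{\rm CS}^{(0)}$ is the CS action of the unperturbed background. For the modes below $\Lambda$ vanishes as $|z|\to\infty$. The redefinition therefore produces no boundary term and leaves the photon source unchanged.

In the variables (\ref{master}) the CS action contains no glueball. Because the symmetrized DBI action is even in $\bar F+b$, its terms linear in $b$ are a bilinear term $b\,\Tr\bar F$, a quartic term $b\,\STr\bar F^3$, and higher odd powers of $\bar F$.

\section{The Vector Glueball}
\label{sec:V}

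\subsection{Mode function and normalization}

Let $V=V_\mu\d x^\mu$ be transverse, and insert $b=\N_V\,[\beta(z)\,\d z\wedge V+\gamma(z)\,\d V]$ in (\ref{SB}). With (\ref{pref}) and $|\d V|^2=\frac12(\partial_\mu V_\nu-\partial_\nu V_\mu)^2$ this gives
\be
S_\B=-\frac{N_c^2\N_V^2}{\lambda}\int\d^4x\int_0^\infty\!\d z\,z\left\{\left[\frac{(\beta-\gamma')^2}4+\frac{\gamma^2}K\right]|\d V|^2+K^{1/3}\beta^2V_\mu V^\mu\right\}.
\ee
On shell $|\d V|^2$ may be replaced by $-M_V^2V_\mu V^\mu$. We write $\beta-\gamma'=2a/(3z)$. The equations for $\beta$ and $\gamma$ are then
\be\label{betagamma}
\beta=\frac{M_V^2\,a}{6zK^{1/3}},\qquad\gamma=-\frac{Ka'}{6z},
\ee
and they are compatible with the definition of $a$ if
\be\label{aeq}
z\,(Ka'/z)'+\left(M_V^2K^{-1/3}-4\right)a=0 .
\ee
This is the mode equation of Refs.~\cite{Brower:2000rp,HLR}. Its lowest eigenvalue is $M_V^2=9.22721$, or $M_V=2883$ MeV. We choose $a=z^2+O(z^4)$. At large $z$, both $a$ and $\gamma$ fall like $z^{-2}$. Canonical normalization of $V_\mu$ requires
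\be
\N_V^2=\frac{12\lambda}{N_c^2M_V^2n_V},\qquad n_V=\frac23\int_0^\infty\frac{a^2\,\d z}{zK^{1/3}}=0.17034,\qquad\N_V=2.7631\frac{\sqrt\lambda}{N_c}.
\ee

\subsection{Mixing with the tower of vector mesons}

The bilinear DBI term mixes $V$ with the singlet vector mesons, with a strength of order $\lambda\sqrt{N_f/N_c}$. The CS vertex of such a meson with two other mesons is of order $\lambda^{-3/2}(N_fN_c)^{-1/2}$. The product is of order $\lambda^{-1/2}N_c^{-1}$, which is the leading order of a glueball decay amplitude. The mixing must therefore be kept, however small the mixing angles are.

All of it is taken into account by solving for the U(1) field that accompanies an on-shell glueball, $\bar A=\N_V\,\chi(z)V\,\mathbf 1$. Replacing $F$ by $\bar F+b$ in the Yang-Mills part of (\ref{YMCS}) gives the linear field equation
\be
K^{1/3}\left[K(\chi'+\beta)\right]'+M_V^2(\chi+\gamma)=0 .
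\ee
When (\ref{betagamma}) is inserted, the terms with $a'$ cancel:
\be
K^{1/3}(K\beta)'+M_V^2\gamma=\frac{M_V^2}6\,aK^{1/3}\left(\frac{K^{2/3}}z\right)'=\frac{M_V^2}{18}\,\frac{z^2-3}{z^2}\,a .
\ee
We are left with
\be\label{chi}
K^{1/3}(K\chi')'+M_V^2\chi=J,\qquad J=\frac{M_V^2}{18}\,\frac{3-z^2}{z^2}\,a .
\ee
Since $m_5^2<M_V^2<m_7^2$, there is exactly one even solution that vanishes at infinity, namely
\be\label{spectral}
\chi=\sum_{n\ \rm odd}\frac{\langle\psi_n,J\rangle}{M_V^2-m_n^2}\,\psi_n=0.1275\,\psi_1+0.1596\,\psi_3+0.1937\,\psi_5+\dots
\ee
The ground-state meson does not dominate this sum. We therefore solve (\ref{chi}) directly in the Appendix, with the result $\chi(0)=0.2435$.

We now shift $\bar A\to\bar A+\N_V\chi V\mathbf 1$ in (\ref{master}) and drop the bar. By (\ref{chi}), the bilinear term is removed for an on-shell glueball. The Yang-Mills term yields no new vertex, because a U(1) field drops out of all commutators. The higher DBI terms linear in $V$ contain at least three meson fields. The CS term changes by
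\be\label{vertex}
S_{\rm int}=\N_V\frac{N_c}{8\pi^2}\int\chi(z)\,V\wedge\Tr(F\wedge F),
\ee
without a boundary term, since $\chi=O(1/z)$.

Equation (\ref{vertex}) is the complete leading-order interaction of the vector glueball with mesons and photons. It is invariant under flavor gauge transformations and independent of the gauge chosen for $B_2$. As $\Tr(F\wedge F)/8\pi^2$ is the baryon number current, it also gives the vector coupling to a baryon treated as a pointlike instanton at $z=0$ \cite{Sakai:2004cn}, namely $N_c\N_V\chi(0)=0.673\sqrt\lambda$.

\subsection{Decays of the vector glueball}

Inserting (\ref{modes}) in (\ref{vertex}) and using $z$ parity, we find the two-meson terms, up to an overall sign,
\be\label{LV}
\mathcal L=\epsilon^{\mu\nu\rho\sigma}V_\mu\,\Tr\left[-\frac{2g^m}{M_V}\partial_\nu\Pi\,\partial_\rho v^m_\sigma+h_1^{mn}a^n_\nu\partial_\rho v^m_\sigma+h_2^{mn}v^m_\nu\partial_\rho a^n_\sigma\right].
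\ee
The couplings are
\be\label{couplings}
\begin{split}
&g^m=C_g\int\frac{\d z}K\,\chi\psi_{2m-1},\qquad C_g=\frac{\N_VN_cM_V}{8\pi^{5/2}\kappa}=\frac{401.67}{\sqrt\lambda N_c},\\
&h_1^{mn}=C_h\int\d z\,\chi\psi_{2m-1}\psi_{2n}',\qquad h_2^{mn}=C_h\int\d z\,\chi\psi_{2m-1}'\psi_{2n},\qquad C_h=\frac{\N_VN_c}{4\pi^2\kappa}=\frac{468.74}{\sqrt\lambda N_c}.
\end{split}
\ee
The normalization of $g^m$ is that of $g_1^m$ in Ref.~\cite{HLR}.

\subsubsection{Hadronic decays}

Let $p$ be the decay momentum and $\mathcal T$ the trace of the product of the two flavor matrices. The first term in (\ref{LV}) gives
\be\label{GPv}
\Gamma_{\Pi v}=\frac{\mathcal T^2g^2p^3}{3\pi M_V^2}.
\ee
The other two give the amplitude $\mathcal T\,\epsilon^{\mu\nu\rho\sigma}\varepsilon^V_\mu\varepsilon^a_\nu(h_1p_v-h_2p_a)_\rho\,\varepsilon^v_\sigma$. In the glueball rest frame it is nonzero only if exactly one of the three particles is longitudinal. Each of these three cases occurs twice, so that
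\be\label{Gav}
\Gamma_{av}=\frac{\mathcal T^2p}{12\pi M_V^2}\left[(h_1E_v-h_2E_a)^2+\frac{(h_1\varrho-h_2m_a^2)^2}{m_a^2}+\frac{(h_1m_v^2-h_2\varrho)^2}{m_v^2}\right],
\ee
where $\varrho=(M_V^2-m_a^2-m_v^2)/2$.

In the chiral limit six channels are open, each with $\sum\mathcal T^2=N_f^2/4$. They are listed in Table~\ref{tab:chiral}. Every further meson in the final state costs a factor $1/(\lambda N_c)$ in the rate. The full mesonic width at leading order is therefore
\be\label{total}
\frac{\Gamma_V}{M_V}=19.3\,\frac{N_f^2}{\lambda N_c^2}.
\ee
Channels with a radially excited meson account for 29\% of it.

\begin{table}
\begin{tabular}{lccc}
\toprule
 & $\sqrt\lambda N_c\,g$ & $\sqrt\lambda N_c\,(h_1,h_2)$ & $\lambda N_c^2N_f^{-2}\,\Gamma/M_V$\\\colrule
$\Pi v^1$ & 57.7 & & 8.80\\
$\Pi v^2$ & 53.7 & & 3.12\\
$\Pi v^3$ & 40.5 & & 0.13\\
$v^1a^1$ & & $(43.4,\ 0.75)$ & 4.91\\
$v^1a^2$ & & $(65.7,\ -6.3)$ & 1.20\\
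$v^2a^1$ & & $(29.8,\ -10.2)$ & 1.14\\\botrule
\end{tabular}
\caption{Couplings and widths for all open two-meson channels of the vector glueball in the chiral limit.}
\label{tab:chiral}
\end{table}

Table~\ref{tab:V} shows the decays into ground-state nonets with physical masses. They add up to $\Gamma/M=0.66\dots0.87$. Pseudoscalar-vector pairs make up 68\% of this sum, compared with 5\% in Ref.~\cite{HLR}.

\begin{table}
\begin{tabular}{lccc}
\toprule
 & $\sum\mathcal T^2$ & this work & Ref.~\cite{HLR}\\\colrule
$\rho\pi$ & $3/4$ & 505\dots669 & 34.3\dots45.4\\
$K^*K$ & 1 & 555\dots736 & 37.8\dots50.1\\
$\omega\eta$ & $\frac14\cos^2\varphi$ & 84\dots144 & 5.8\dots9.8\\
$\phi\eta$ & $\frac14\sin^2\varphi$ & 51\dots42 & 3.5\dots2.8\\
$\omega\eta'$ & $\frac14\sin^2\varphi$ & 46\dots37 & 3.1\dots2.5\\
$\phi\eta'$ & $\frac14\cos^2\varphi$ & 47\dots80 & 3.2\dots5.5\\\colrule
$a_1\rho$ & $3/4$ & 256\dots340 & 822\dots1089\\
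$K_1(1270)K^*$ & 0.297 & 89\dots118 & 185\dots246\\
$K_1(1400)K^*$ & 0.703 & 145\dots192 & 320\dots424\\
$f_1\omega$ & 0.220 & 66\dots87 & 212\dots281\\
$f_1'\omega$ & 0.0304 & 6.3\dots8.4 & 22.4\dots29.7\\
$f_1\phi$ & 0.0304 & 7.8\dots10 & 9.5\dots12.6\\
$f_1'\phi$ & 0.220 & 39\dots51 & 47.8\dots63.3\\\colrule
sum & & 1900\dots2510 & 1710\dots2260\\\botrule
\end{tabular}
\caption{Two-body widths of $G_V(2883)$ in MeV for $\lambda=16.63\dots12.55$. In both columns the $a_1$ is treated as stable.}
\label{tab:V}
\end{table}

\subsubsection{Comparison with Ref.~\cite{HLR}}

Reference~\cite{HLR} uses the gauge in which $B_2$ has only a $z\mu$ component. This corresponds to $\Lambda=-\N_V\gamma V$. By (\ref{master}), the direct CS couplings in that gauge are given by (\ref{couplings}) with $\chi$ replaced by $-\gamma$, and the remainder $\chi+\gamma$ is due to mixing. In units of $1/(\sqrt\lambda N_c)$, the direct parts for the lowest modes are
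\be\label{direct}
g^{\rm dir}=90.21,\qquad\frac{M_V}2(h_1-h_2)^{\rm dir}=99.6,\qquad\frac{M_V}2(h_1+h_2)^{\rm dir}=226.05-140.15 .
\ee
In the last expression we have integrated by parts and used $\gamma'=\beta-2a/(3z)$ to separate the RR term from the $B_2$ term. The first two expressions come from the RR term alone.

The corresponding couplings of Ref.~\cite{HLR} are
\be
g_1=15.04=\frac{90.21}6,\qquad f_2=16.60=\frac{99.6}6,\qquad f_1=177.83=\frac{226.05}6+140.15 .
\ee
The mode functions and their normalizations thus agree. In Ref.~\cite{HLR}, however, the RR term carries an extra factor $1/3!$ and the opposite sign relative to the $B_2$ term. With those coefficients the form (\ref{Page}) is not closed, and flavor gauge invariance is lost. Once this is corrected, the mixing lowers $g$ from 90.2 to 57.7.\footnote{In the same gauge we find mixing coefficients $\xi_n=\{-0.0360,-0.0330,0.0103,\dots\}\lambda\sqrt{N_f/N_c}$, twice those quoted in Ref.~\cite{HLR}. Completeness of the $\psi_n'$ requires $\sum_n\xi_n^2/m_{2n-1}^2$ to equal the DBI mass term $0.00233\,\lambda^2N_f/N_c$ of that paper, and our values satisfy this.}

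\subsubsection{Radiative decays}

For a photon, $v_\mu\psi_{2m-1}/\sqrt\kappa$ is replaced by $\mathcal V_\mu$. This gives
\be
g^{\mathcal V}=\frac{1.129}{\sqrt{N_c}},\qquad h_1^{\mathcal V1}=\frac{0.967}{\sqrt{N_c}},\qquad h_2^{\mathcal Vn}=0 .
\ee
Because $h_2$ vanishes, the photon enters (\ref{LV}) only through its field strength, and the Ward identity holds. We use (\ref{GPv}) and (\ref{Gav}) with $\mathcal T=e\,\Tr(TQ)$ and $m_v\to0$. The widths into $\pi^0\gamma$, $\eta\gamma$, and $\eta'\gamma$ are 370, $105\dots93$, and $5\dots14$ keV, about 13 times those of Ref.~\cite{HLR}. The widths into $a_1\gamma$, $f_1\gamma$, and $f_1'\gamma$ are 243, 49, and 16 keV.

\subsubsection{Consequences for the $\rho\pi$ puzzle}

It has long been suggested that a vector glueball admixture enhances $J/\psi\to\rho\pi$ and $K^*K$ \cite{Hou:1982kh,Brodsky:1987bb}. A recent fit favors additional contributions to these amplitudes, but cannot decide whether they come from a glueball \cite{Vereijken:2026}.

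Reference~\cite{HLR} argued against the suggestion because such an admixture would show up far more strongly in $a_1\rho$ and $K_1(1400)K^*$. We find these two channels at only 0.51 and 0.29 times $\rho\pi$, so that argument no longer applies. The large total width still speaks against versions of the proposal that need a narrow glueball close to the $J/\psi$.

\section{The Pseudovector Glueball}
\label{sec:PV}

\subsection{Mode function and normalization}

The $1^{+-}$ mode is $b=\N_{PV}\,c(z)\,\tilde b$ with $\tilde b=\star_4\d\tilde V/M_{PV}$. Its action is
\be
S_\B=-\frac{N_c^2\N_{PV}^2}{4\lambda}\int\d^4x\int_0^\infty\!\d z\,z\left[K^{-4/3}c^2|\d\tilde b|^2+\left(c'^2+\frac{4c^2}K\right)|\tilde b|^2\right],
\ee
which leads to
\be\label{ceq}
\frac1z(zc')'+\left(M_{PV}^2K^{-4/3}-\frac4K\right)c=0 .
\ee
The lowest eigenvalue is $M_{PV}^2=5.931$ \cite{Brower:2000rp}, or $M_{PV}=2311$ MeV. With $c(0)=1$,
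\be
\N_{PV}^2=\frac{4\lambda}{3N_c^2n_{PV}},\qquad n_{PV}=\frac23\int_0^\infty\frac{zc^2\,\d z}{K^{4/3}}=0.23214,\qquad\N_{PV}=2.3966\frac{\sqrt\lambda}{N_c},
\ee
in agreement with Ref.~\cite{Brunner:2018wbv}.

\subsection{Absence of two-body decays}

In (\ref{master}), the only term linear in $b$ with fewer than three field strengths is
\be
-\kappa\,\N_{PV}\int\d^4x\,\d z\,K^{-1/3}c\;\tilde b^{\mu\nu}\,\Tr\bar F_{\mu\nu}.
\ee
It is a total derivative, since $\Tr\bar F=\d\,\Tr\bar A$ and $\partial_\mu\tilde b^{\mu\nu}=0$. The argument holds for every solution $c(z)$ and does not need the mesons to be on shell. We obtain the following selection rule.

\emph{In the probe-brane action (\ref{DBI}), (\ref{CS}), no state of the $1^{+-}$ glueball tower mixes with a meson or has a tree-level amplitude into two mesons, or into a meson and a photon. In the Yang-Mills-CS approximation, its amplitudes into any number of mesons and photons vanish.}

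The cancellation can also be seen in the gauge of Refs.~\cite{Brunner:2018wbv,HLR}, where $B_2\propto\star_4\d\tilde V$ and $C_3\propto\tilde V\wedge\d\tau\wedge\d U$. By (\ref{Bdef}), $\B$ is then proportional to $\star_4\d\tilde V$ as well. Since $\d\B=\d B_2$ and $\d\star_4\d\tilde V\neq0$, the two radial profiles coincide. Hence $\B=B_2$, and the RR term in (\ref{Page}) cancels the $B_2$ term.

Electromagnetic gauge invariance gives a check that is independent of all signs and normalizations. An incomplete cancellation would leave the vertex
\be
\zeta\,\Tr\left(\mathcal V_\mu\partial_\nu\Pi+\Pi\,\partial_\mu\mathcal V_\nu\right)\left(\partial^\mu\tilde V^\nu-\partial^\nu\tilde V^\mu\right)
\ee
found in Ref.~\cite{HLR}. Under $\delta\mathcal V_\mu=\partial_\mu\alpha$ it changes by $-\zeta M_{PV}^2\tilde V^\nu\,\Tr(\alpha\,\partial_\nu\Pi)$, up to a total derivative. In $G_{PV}\to\pi^0\gamma$ all particles are neutral, so no other diagram can compensate for this. Therefore $\zeta=0$.

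\subsection{Three-body decays from the DBI action}

The first nonvanishing vertex comes from the quartic DBI term, an order at which the symmetrized trace is reliable \cite{Tseytlin:1997csa}. As there are no lower vertices, this contact term is the whole three-meson amplitude.

With $\d\xi=K^{-2/3}\d z$, the five-dimensional metric on the branes is $h\,(\d x^2+\d\xi^2)$, and $2\pi\alpha'/h=\vartheta K^{-1/2}$ with $\vartheta=27\pi/(2\lambda)$. For $\F=\bar F+b$, with indices contracted by the flat metric,
\be
S_{\rm DBI}\supset\frac{\kappa\vartheta^2}4\int\d^4x\,\d\xi\,K^{-2/3}\,\STr\left[\F_{MN}\F^{NP}\F_{PQ}\F^{QM}-\tfrac14(\F_{MN}\F^{MN})^2\right].
\ee
The part with two factors $F_{\mu z}$ is
\be\label{quartic}
\kappa\vartheta^2\int\d^4x\,\d z\,\STr\left[F^\mu{}_zF^\nu{}_z\left(\F_{\mu\rho}\F_\nu{}^\rho-\tfrac14\eta_{\mu\nu}\F_{\rho\sigma}\F^{\rho\sigma}\right)\right].
\ee
Parity in $z$ and the mass $M_{PV}$ leave only the three-meson final states $\Pi\Pi v^1$, $\Pi\Pi v^2$, and $\Pi v^1a^1$. In particular $\pi\rho\rho$ is absent. For the first two, with $v_{\mu\nu}=\partial_\mu v_\nu-\partial_\nu v_\mu$,
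\be\label{LPV}
\mathcal L=\frac{d_n}2\,\STr\left(\partial^\mu\Pi\,\partial^\nu\Pi\;t^n_{\mu\nu}\right),\qquad t_{\mu\nu}=\tilde b_{\mu\rho}v_\nu{}^\rho+\tilde b_{\nu\rho}v_\mu{}^\rho-\tfrac12\eta_{\mu\nu}\tilde b_{\rho\sigma}v^{\rho\sigma},
\ee
where
\be
d_n=\frac{2\vartheta^2\N_{PV}}{\pi\sqrt\kappa}\int\frac{\d z}{K^2}\,c\,\psi_{2n-1}=\frac{\{1.629,\ 1.119\}\times10^5}{\lambda^2N_c^{3/2}M_\kk^3}.
\ee

The trace part of (\ref{LPV}) was given for $N_f=1$ in the appendix of Ref.~\cite{Brunner:2018wbv}. Its coefficient there is $\bar b_3=-1.68453\times10^{-5}\lambda^{-2}N_c^{-3/2}$, and it was judged negligible. Our value for it is $-2^{-7/2}d_1=-1.6845\times10^{-5}\lambda^{-2}N_c^{-3/2}\,\mathrm{MeV}^{-3}$. The two agree, and the small number only reflects the unit $\mathrm{MeV}^{-3}$.

The amplitude is $d_n\STr(T^aT^bT^c)\,k_1^\mu k_2^\nu t_{\mu\nu}$, up to a phase. We evaluate it in the rest frame of the two pseudoscalars, which have invariant mass $\sqrt s$, energies $E_{1,2}$, and momenta $\pm\mathbf k$. Write $M=M_{PV}$, $m=m_v$, and $\Delta=M^2-m^2$. In this frame the glueball and the vector meson have the same momentum $P$ along the 3-axis, and their energies are
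\be
\Omega=\frac{\Delta+s}{2\sqrt s},\qquad\omega=\frac{\Delta-s}{2\sqrt s},\qquad P^2=\omega^2-m^2 .
\ee
The tensor $t^{\mu\nu}$ is the cross term in the Maxwell stress tensor of the two fields. For the polarizations (glueball, meson), its nonzero components are, up to a phase in each line,
\be\label{tcomp}
\begin{array}{ll}
(L,1):& t^{02}=\omega,\quad t^{23}=P,\\
(1,L):& t^{02}=m\Omega/M,\quad t^{23}=mP/M,\\
(1,1):& t^{12}=P\sqrt s/M,\\
(2,1):& t^{00}=t^{33}=P\Delta/(M\sqrt s),\quad t^{03}=(P^2+\omega\Omega)/M,\quad t^{11}=-t^{22}=P\sqrt s/M .
\end{array}
\ee
Each line has a partner rotated by $90^\circ$ about the 3-axis, and $(L,L)$ gives zero.

Since $t^{\mu\nu}$ is traceless, $t^{ij}=\frac13\delta^{ij}t^{00}+\hat t^{ij}$ with $\hat t^{ii}=0$. Thus
\be
k_1^\mu k_2^\nu t_{\mu\nu}=\left(E_1E_2-\tfrac13k^2\right)t^{00}+(E_1-E_2)\,t^{0i}k_i-\hat t^{ij}k_ik_j .
\ee
These three partial waves do not interfere after the angular average. Including the three-body phase space and the spin average, we get
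\be\label{G3}
\begin{split}
\Gamma&=\frac{d_n^2\,W\,\mathcal I}{192\pi^3M^3},\\
\mathcal I&=\int_{(m_1+m_2)^2}^{(M-m)^2}\d s\,Pk\left[\left(E_1E_2-\frac{k^2}3\right)^2S_0+\frac{(E_1-E_2)^2k^2}3S_1+\frac{2k^4}{15}S_2\right].
\end{split}
\ee
Here $m_{1,2}$ are the pseudoscalar masses, and $W=\frac12\sum[\STr(T^aT^bT^c)]^2$ is summed over the ordered pairs $(a,b)$ and the states $c$ of the channel. The $S_i$ are the polarization sums of $(t^{00})^2$, $t^{0i}t^{0i}$, and $\hat t^{ij}\hat t^{ij}$. From (\ref{tcomp}),
\be
\begin{split}
&S_0=\frac{2P^2\Delta^2}{sM^2},\qquad S_1=2\omega^2+\frac{2m^2\Omega^2+2(P^2+\omega\Omega)^2}{M^2},\\
&S_2=\frac{4P^2(M^2+m^2+2s)}{M^2}+\frac23S_0 .
\end{split}
\ee

For massless pseudoscalars this reduces to the elementary integral
\be
\mathcal I=\frac1{480M^2}\int_0^{(M-m)^2}\d s\,(4sP^2)^{3/2}\left[2\Delta^2+s(M^2+m^2)+2s^2\right],
\ee
which equals $2.955\,M_\kk^{10}$ for $v^1$. The sum over U($N_f$) is $W=(N_f^3+N_f)/32$, and so
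\be\label{PVchiral}
\frac{\Gamma(G_{PV}\to\Pi\Pi v^1)}{M_{PV}}=1.17\times10^4\,\frac{N_f^3+N_f}{\lambda^4N_c^3}.
\ee
The same formula shows that $\Pi\Pi v^2$ adds 0.7\%.

Table~\ref{tab:PV} gives the results for physical masses. We have left out the $\Pi va$ channels, all of which lie within 160 MeV of threshold, and $\eta KK^*$, $\eta\eta\phi$, and $\eta\eta'\omega$, for which $W$ or the phase space is very small. The sum is $82\dots265$ MeV, compared with $1476\dots2162$ MeV in Ref.~\cite{HLR}.

The leading channel $\pi\pi\omega$ was also singled out by the Fierz analysis of Refs.~\cite{Tan:2026a,Tan:2026b}. That analysis favors $K\bar K\phi$ as well, which here is suppressed by phase space.

\begin{table}
\begin{tabular}{lccc}
\toprule
 & $W$ & $\mathcal I$ [GeV$^{10}$] & $\Gamma$ [MeV]\\\colrule
two mesons, $\pi\rho\rho$ & & & 0\\
$\pi\pi\omega$ & $3/32$ & 1.51 & 34\dots105\\
$\pi KK^*$ & $3/16$ & 0.465 & 21\dots64\\
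$\pi\eta\rho$ & $\frac3{16}\cos^2\varphi$ & 0.640 & 16\dots65\\
$K\bar K\rho$ & $3/32$ & 0.268 & 6.0\dots19\\
$K\bar K\omega$ & $1/32$ & 0.256 & 1.9\dots5.9\\
$\pi\eta'\rho$ & $\frac3{16}\sin^2\varphi$ & 0.073 & 1.4\dots2.7\\
$K\bar K\phi$ & $1/16$ & 0.043 & 0.6\dots2.0\\
$\eta\eta\omega$ & $\frac1{32}\cos^4\varphi$ & 0.145 & 0.4\dots1.8\\\colrule
sum & & & 82\dots265\\\botrule
\end{tabular}
\caption{Mesonic decays of $G_{PV}(2311)$ for $\lambda=16.63\dots12.55$.}
\label{tab:PV}
\end{table}

\section{Conclusion and Discussion}
\label{sec:concl}

The CS couplings of the spin-1 glueballs to the flavor branes amount to a redefinition of the U(1) gauge field. At leading order such a glueball can therefore decay into mesons only through that field. This resembles the pseudoscalar glueball, which decays through its mixing with the $\eta_0$ \cite{Leutgeb:2019lqu}.

The U(1) field contains $1^{--}$ modes, and the vector glueball acquires the vertex (\ref{vertex}) and the width (\ref{total}). We confirm the conclusion of Ref.~\cite{HLR} that it is very broad, but find $\rho\pi$ and $K^*K$ as its main channels. The U(1) field contains no $1^{+-}$ mode, and the pseudovector glueball is stable against mesonic decay at this order. Its remaining mesonic width is about an order of magnitude below the earlier results, and the model points to $\pi\pi\omega$ instead of $\rho\pi$ as the channel in which to look for it.

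These are tree-level results of the probe action, and several effects lie outside them.

Derivative corrections to the brane action, which include the exchange of the stringy $h_1$ mesons, can restore two-meson decays of $G_{PV}$. Their rates would be of order $N_c^{-2}$ with a higher inverse power of $\lambda$, and would exceed (\ref{PVchiral}) for $N_c\to\infty$ at fixed $\lambda$. We have not computed them.

Like Refs.~\cite{Brunner:2018wbv,HLR}, we have also omitted effects of relative order $\lambda^2N_f/N_c$. They include backreaction and decays into a lighter glueball and a singlet meson. The latter have rates of order $\lambda N_f/N_c^3$ and may matter for the total width of $G_{PV}$. Table~\ref{tab:PV} gives the width into mesons only.

Finally, the extrapolation to $N_c=3$ and moderate $\lambda$ is not controlled. For $G_V$ the width is comparable to the mass, so the ratios in Table~\ref{tab:V} are more meaningful than its sum. We have not evaluated the higher-order three-body decays that follow from (\ref{vertex}). For $G_{PV}$ the rate (\ref{G3}) rises steeply with the glueball mass and would be considerably larger at the lattice value. The reduction (\ref{master}) and the selection rule do not depend on these numerical choices.

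\appendix
\section{Mode functions and overlap integrals}

Let $x=K^{-1/3}$, $w=1-x$, and $D=(1-x^3)(x\partial_x^2+\partial_x)$. Let $\nu$ denote $9/4$ times the relevant squared mass. The radial equations become
\be
\begin{split}
&\left(D-9/x+\nu_V\right)a=0,\qquad\left(D-3x^3\partial_x-9/x+\nu_{PV}\right)c=0,\\
&\left(D-\tfrac32\partial_x+\nu_n\right)\psi_n=0,\qquad\left(D-\tfrac32\partial_x+\nu_V\right)\chi=\frac{\nu_V}{18}\,\frac{4x^3-1}{1-x^3}\,a .
\end{split}
\ee
Series solutions at both ends of the interval follow recursively from
\be
\begin{split}
Dx^k&=k^2(x^{k-1}-x^{k+2}),\\
Dw^k&=3k(k-1)w^{k-1}-3k(2k-1)w^k+k(4k-1)w^{k+1}-k^2w^{k+2}.
\end{split}
\ee
At $x=0$ the $\psi_n$ start with $x^{3/2}$. At $w=0$ the even modes have integer and the odd modes half-integer powers. All series have radius of convergence at least 1.

We match values and derivatives at $x=w=1/2$, keeping 12 to 20 terms. This confirms the eigenvalues $M_V^2=9.22721$, $M_{PV}^2=5.931$, and $m_{1,\dots,5}^2=0.66931$, 1.56877, 2.87432, 4.54610, 6.59118. It also fixes the two integration constants of $\chi$. The series begin as
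\be
\begin{split}
a&=3w-4.3806w^2-0.5183w^3+\dots=18.057x^3(1-2.9659x+\dots),\\
c&=1-1.4480w-0.1738w^2+\dots=6.053x^3(1-1.9063x+\dots),\\
\chi&=0.24353-1.0639w+0.3847w^2+0.8443w^3+\dots\\
&=2.1845x^{3/2}(1-8.3045x+\dots)-2.0827x^4(1-2.881x+\dots).
\end{split}
\ee

For the overlaps we put $x=\cos^2\theta$, where $\theta\in(-\pi/2,\pi/2)$ has the sign of $z$. Then
\be
\d z=\frac{3\,\d\theta}{x^2\sqrt{1+x+x^2}},\qquad\psi_n'\,\d z=\dot\psi_n\,\d\theta .
\ee
The integrands are smooth and vanish to high order at the ends. We use the trapezoidal rule with step $\pi/16$ and the values in Table~\ref{tab:modes}. The half-line integrals $n_V$ and $n_{PV}$ include the Euler-Maclaurin correction at $\theta=0$. The results are
\be
\begin{split}
&\int\frac{\d z}K\,\chi\,\{1,\psi_1,\psi_3,\psi_5\}=\{0.2300,\ 0.1436,\ 0.1336,\ 0.1008\},\\
&\int\d z\,\chi\,\{\psi_2',\psi_1\psi_2',\psi_1\psi_4',\psi_3\psi_2'\}=\{0.1689,\ 0.0926,\ 0.1402,\ 0.0635\},\\
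&\int\d z\,\chi\,\{\psi_1'\psi_2,\psi_1'\psi_4,\psi_3'\psi_2\}=\{0.0016,\ -0.0134,\ -0.0218\},\\
&\int\frac{\d z}{K^2}\,c\,\{\psi_1,\psi_3\}=\{0.7253,\ 0.4980\}.
\end{split}
\ee
The integrals $\mathcal I$ in Table~\ref{tab:PV} are Gauss-Chebyshev sums in $\sqrt s$ with three to five nodes.

\begin{table}
\begin{tabular}{lrrrrrrrr}
\toprule
$16\theta/\pi$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\\colrule
$a$ & 0 & .1078 & .3443 & .5049 & .4333 & .2012 & .0363 & .0009\\
$-\gamma$ & .3333 & .2848 & .1610 & .0236 & $-.0527$ & $-.0439$ & $-.0103$ & $-.0003$\\
$\chi$ & .2435 & .2036 & .0988 & $-.0209$ & $-.0761$ & $-.0308$ & .0248 & .0116\\
$c$ & 1 & .9447 & .7853 & .5481 & .2915 & .0982 & .0143 & .0003\\\colrule
$\psi_1$ & .5973 & .5743 & .5074 & .4032 & .2761 & .1499 & .0540 & .0076\\
$\psi_2$ & 0 & .2062 & .3663 & .4394 & .4024 & .2709 & .1138 & .0177\\
$\psi_3$ & .5450 & .4569 & .2229 & $-.0678$ & $-.2831$ & $-.3113$ & $-.1708$ & $-.0306$\\
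$\psi_4$ & 0 & .3402 & .4913 & .3572 & .0251 & $-.2341$ & $-.2077$ & $-.0455$\\
$\psi_5$ & .5328 & .3424 & $-.0856$ & $-.4011$ & $-.3105$ & .0584 & .2107 & .0611\\\colrule
$\dot\psi_1$ & 0 & $-.2324$ & $-.4441$ & $-.6049$ & $-.6694$ & $-.5900$ & $-.3681$ & $-.1136$\\
$\dot\psi_2$ & 1.0900 & .9708 & .6240 & .0995 & $-.4652$ & $-.8133$ & $-.7040$ & $-.2569$\\
$\dot\psi_3$ & 0 & $-.8715$ & $-1.4354$ & $-1.4084$ & $-.6792$ & .3815 & .8844 & .4303\\
$\dot\psi_4$ & 1.9084 & 1.3885 & .0600 & $-1.3548$ & $-1.7765$ & $-.6453$ & .7622 & .6115\\\botrule
\end{tabular}
\caption{Radial functions at the quadrature nodes. A dot denotes $\partial_\theta$. All entries vanish at $\theta=\pi/2$.}
\label{tab:modes}
\end{table}

We have not derived rigorous error bounds for these sums, but the overlaps pass three tests.
\begin{enumerate}
\item The identity $(M_V^2-m_n^2)\langle\psi_n,\chi\rangle=\langle\psi_n,J\rangle$, which was not used in solving for $\chi$, holds to better than $10^{-4}$ for $n=1,3,5$.
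\item We obtain $\int\d z\,K^{-1/3}\psi_1^3=0.4466$, as in Ref.~\cite{BallonBayona:2009ar}.
\item The couplings $g_1$, $f_1$, $f_2$ of Ref.~\cite{HLR} and $\bar b_3$ of Ref.~\cite{Brunner:2018wbv} are reproduced to four digits in the way described in the text.
\end{enumerate}

\end{document}
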